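\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{THE GRAVITATIONAL POYNTING FLUX OF AN ISOLATED SOURCE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitational Poynting flux of the Bel-Robinson tensor is studied in the exact theory, without any spatial symmetry. It is proved that the flux outside a stationary isolated source vanishes only if the field is static or is the Taub-NUT solution. For a source with nonzero mass and no NUT charge, the distant flux circulates along the level curves of the first nonvanishing current multipole. It cannot be removed by any choice of time slicing or by passing to any rigid frame.
\end{abstract}

\section{Introduction}

A charged magnet at rest is surrounded by a Poynting flux, and gravitoelectromagnetism (GEM) suggests that a spinning mass should behave in the same way. Mashhoon [1] examined three measures of gravitational energy in the weak field of a body of mass $M$ and angular momentum $J$. Each gave a steady flow with velocity
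\begin{equation}\label{M}
{\bf v}_g=\lambda\,\frac{J}{Mr}\,\sin\theta\,\hat{\boldsymbol\phi},
\end{equation}
where $\lambda=1$, $\frac47$ or $3$. Only the third measure is covariant. It is based on the Bel-Robinson tensor [2], and its flux, also called the super-Poynting vector, is the subject of this paper.

Mashhoon, McClune and Quevedo [3] computed this flux for several observers in the Kerr field and its NUT extension. Following an idea of Bonnor [4], Herrera, Carot and Di Prisco [5] proposed that frame dragging in a stationary vacuum is always accompanied by such a flux. They verified this for Kerr and gave an argument for axisymmetric, asymptotically flat fields. That argument replaces metric functions on the axis by their limits at infinity and then appeals to a numerical integration. The observers who see no flux at a given event were characterized by Bel [2] and have been studied in detail by Wylleman, Costa and Nat\'ario [6]; in the Kerr field they include the Carter observers.

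We establish three results for exact solutions. Theorem 1 (section 5) determines all asymptotically flat stationary vacuum fields without flux. It proves the proposal of [5] for isolated sources, with no assumption of axisymmetry or of nonzero mass, and it shows that Taub-NUT is the only exception when a NUT charge is admitted. Theorem 2 (section 6) extends (\ref{M}) to every nonstatic source of nonzero mass and zero NUT charge, including those with $J=0$. Theorem 3 (section 7) shows that the flow is not an artifact of the observers at rest. Our main tool is the far-field expansion of Simon and Beig [7], which has been used for a different slicing problem, that of conformally flat slices, by Valiente Kroon [8].

We set $G=c=1$ and write $r=|{\bf x}|$, ${\bf n}={\bf x}/r$. The symbol $O(r^{-p})$ includes the corresponding bounds on derivatives, each of which gains a factor $1/r$; estimates along curves in section 7 are merely pointwise. All bounds on the far field are uniform in ${\bf n}$.

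\section{Stationary Field Equations}

Let the Killing vector $\partial_t$ be timelike throughout a connected vacuum region, and write
\begin{equation}
ds^2=-f\,(dt+A)^2+f^{-1}h .
\end{equation}
The observers at rest have 4-velocity $u=f^{-1/2}\partial_t$ and spatial metric $\gamma=h/f$. Define the twist potential by $d\psi=f^2*_h dA$, and put $Z=f+i\psi$ and $\xi=(1-Z)/(1+Z)$. The field equations are [9]
\begin{equation}\label{FE}
(1-|\xi|^2)\,\Delta_h\xi=-2\bar\xi\,\nabla\xi\cdot\nabla\xi,\qquad
R_{ij}(h)=\frac{2\,{\rm Re}(\xi_{,i}\bar\xi_{,j})}{(1-|\xi|^2)^2},
\end{equation}
where $\nabla$ is the connection of $h$. They are invariant under the duality rotations $\xi\to e^{i\alpha}\xi$, and their solutions are real analytic [10]. The field is {\it static} if $d\psi=0$. It is {\it asymptotically flat} if the space of orbits has an end $r>r_0$ on which
\begin{equation}
h_{ij}=\delta_{ij}+O(r^{-1}),\qquad \xi=O(r^{-1}).
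\end{equation}
We shall see that then $\xi=(M+iN)/r+O(r^{-2})$ in suitable coordinates, where $M$ is the mass and $N$ is the NUT charge. The form $A$ exists on the whole end if $N=0$, and only locally otherwise.

An observer measures the tidal fields ${\cal E}_{ij}=R_{0i0j}$ and ${\cal B}_{ij}=-\frac12\epsilon_{ikl}R_{kl0j}$. Up to the common constant factor used in [1], the energy density and the Poynting flux are
\begin{equation}\label{WP}
W=\tfrac12{\rm tr}({\cal E}^2+{\cal B}^2),\qquad P_i=\epsilon_{ijk}{\cal E}_{jl}{\cal B}_{kl}.
\end{equation}
Thus ${\bf P}=0$ exactly when ${\cal E}$ and ${\cal B}$ commute. Until section 7 the observer is $u$.

Let $D$ be the connection of $\gamma$. The acceleration of $u$ is $a=df/2f$, and minus its vorticity is $\omega=d\psi/2f$. The Ricci identities for a congruence without shear or expansion [11] give
\[
{\cal E}=(Da+a\,a-\omega\,\omega)^{\circ},\qquad {\cal B}=(D\omega+2a\,\omega)^{\circ},
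\]
where $\circ$ denotes the symmetric trace-free part. Hence $Q={\cal E}+i{\cal B}$ equals $(DDZ/2f-a\,a-\omega\,\omega)^\circ$. Since $DDZ=\nabla\nabla Z+a\,dZ+dZ\,a$ up to a trace, this is $(\nabla\nabla Z/2f+dZ\,dZ/4f^2)^\circ$. In terms of $\xi$,
\begin{equation}\label{Q}
Q=-\frac{1+\bar\xi}{(1+\xi)(1-|\xi|^2)}\left[\nabla\nabla\xi-\Big(\frac{3}{1+\xi}+\frac{\bar\xi}{1-|\xi|^2}\Big)d\xi\,d\xi\right]^\circ .
\end{equation}

Multiplying a complex symmetric matrix by a number $z$ multiplies the commutator of its real and imaginary parts by $|z|^2$. Adding a multiple of the identity has no effect. Let us therefore put $\eta=e^{-i\alpha}\xi=\varphi+i\chi$ for any real constant $\alpha$. Then ${\bf P}$ vanishes exactly where $C=[{\rm Re}\,K,{\rm Im}\,K]$ does, with
\begin{equation}\label{K}
K=\nabla\nabla\eta-c(\eta)\,d\eta\,d\eta,\qquad
c(\eta)=\frac{3e^{i\alpha}}{1+e^{i\alpha}\eta}+\frac{\bar\eta}{1-|\eta|^2}.
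\end{equation}
The first term of $c$ breaks the duality invariance. For real argument,
\begin{equation}\label{b}
b\equiv{\rm Im}\,c(\varphi)=\frac{3\sin\alpha}{|1+e^{i\alpha}\varphi|^2}.
\end{equation}

\section{Far-Field Expansion}

A homogeneous tensor field has {\it parity} $\pm1$ if its Cartesian components are even or odd in ${\bf x}$. It has {\it spin at most} $s$ if its rotated copies span a representation of $SO(3)$ containing only angular momenta $\le s$. Spin bounds add under products. They are preserved by $\partial_i$, by multiplication with powers of $r$, and by products and contractions with ${\bf n}$, $\delta_{ij}$ and $\epsilon_{ijk}$. A {\it multipole of order} $l$ is a function $p/r^{2l+1}$, where $p\ne0$ is a harmonic homogeneous polynomial of degree $l$.

We use the theorem of Simon and Beig [7] in the following form. {\it For every $m$ there are asymptotically flat coordinates in which
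\begin{equation}\label{SB}
\xi=\sum_{j\ge0}\xi_j+O(r^{-m}),\qquad h=\delta+\sum_{j\ge2}h_j+O(r^{-m}),
\end{equation}
with finite sums. Here $\xi_j$ is homogeneous of degree $-j-1$ and has spin at most $j$, while $h_j$ is homogeneous of degree $-j$ and has spin at most $j-2$. Both have parity $(-1)^j$.}

Let us recall the induction, to make plain that no condition on $M$ or $N$ enters. Write $O_*$ for a bound valid with an arbitrarily small loss in the exponent. Suppose that $v=O_*(r^{-j})$ with $j\geq1$, and that in flat space $\Delta v=s+O_*(r^{-j-3})$. Let $s$ be homogeneous of degree $-j-2$ and contain no spherical harmonic of degree $j-1$. Then, up to $O_*(r^{-j-1})$, the components of $v$ are multipoles of order $j-1$ (or zero) plus a homogeneous solution with the spin bound and parity of $s$.

Assume that the terms in (\ref{SB}) decaying more slowly than $r^{-j}$ are known and that the remainders are $O_*(r^{-j})$; this holds for $j=1$. The first equation (\ref{FE}) has a source of spin at most $j-3$ and parity $(-1)^{j-1}$, and so yields $\xi_{j-1}$. A coordinate shift of size $O_*(r^{1-j})$ imposes the linearized harmonic gauge on the remainder of $h$, to the required order. The second equation (\ref{FE}) then has a source of spin at most $j-2$ and parity $(-1)^j$. This parity excludes harmonics of degree $j-1$. We obtain $h_j$ plus a harmonic term of the opposite parity, which must therefore satisfy the gauge condition separately. Its linearized Ricci tensor vanishes, so in three dimensions it is pure gauge, and a second shift removes it. This completes the induction. We always take $m$ sufficiently large.

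We also need the following fact: {\it each of $\xi$ and $\chi={\rm Im}(e^{-i\alpha}\xi)$ either vanishes identically or has a multipole as its leading term.} Indeed, the imaginary part of (\ref{FE}) reads
\[
(1-|\eta|^2)\Delta_h\chi=-4\varphi\,\nabla\varphi\cdot\nabla\chi+2\chi\,(|\nabla\varphi|^2-|\nabla\chi|^2).
\]
Thus both $v=\xi$ and $v=\chi$ satisfy
\begin{equation}\label{ineq}
|\Delta_hv|\le{\rm const}\,(r^{-3}|\nabla v|+r^{-4}|v|),
\end{equation}
and the first nonvanishing term in the expansion of $v$ is harmonic. If there is no such term for any $m$, then $v$ decays faster than every power of $r$, and so do its derivatives by elliptic estimates. The metric $\hat h=r^{-4}h$ is Lipschitz at ${\bf y}=0$ in the coordinates ${\bf y}={\bf x}/r^2$. Moreover,
\[
\Delta_{\hat h}(rv)=r^5\Delta_hv-r^6v\,\Delta_h(1/r),\qquad \Delta_h(1/r)=O(r^{-5}).
\]
By (\ref{ineq}), $\hat v=rv$ obeys $|\Delta_{\hat h}\hat v|\le{\rm const}\,(|d\hat v|_{\hat h}+|\hat v|)$. For a Lipschitz metric, a solution of this inequality with a zero of infinite order vanishes identically [12]. Hence $v=0$.

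\section{Commuting Tidal Fields}

The linear version of our problem has a simple answer. {\it If the Euclidean Hessians of two real multipoles commute, then the multipoles have the same order and are proportional.}

To see this, let $\varphi=p\,r^{-\mu}$ and $\chi=q\,r^{-\mu'}$, where $p$ and $q$ have degrees $l$ and $k$, $\mu=2l+1$ and $\mu'=2k+1$. Up to a multiple of the identity,
\[
r^{\mu+4}\,\partial\partial\varphi=\mu(\mu+2)\,p\,{\bf x}{\bf x}-\mu r^2({\bf x}\,\partial p+\partial p\,{\bf x})+r^4\partial\partial p ,
\]
and similarly for $\chi$. With ${\bf a}\wedge{\bf b}={\bf a}{\bf b}-{\bf b}{\bf a}$, Euler's relation gives
\begin{align*}
[{\bf x}{\bf x},\,{\bf x}\,\partial q+\partial q\,{\bf x}]&=r^2\,{\bf x}\wedge\partial q,\\
[{\bf x}{\bf x},\,\partial\partial q]&=(k-1)\,{\bf x}\wedge\partial q,\\
[{\bf x}\,\partial p+\partial p\,{\bf x},\,{\bf x}\,\partial q+\partial q\,{\bf x}]&=l\,p\,{\bf x}\wedge\partial q-k\,q\,{\bf x}\wedge\partial p+r^2\,\partial p\wedge\partial q .
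\end{align*}
Since $(\mu+2)(k-1-\mu')+\mu' l=-3(l+k+2)$, we find
\begin{equation}\label{cone}
r^{\mu+\mu'+4}\,[\partial\partial\varphi,\partial\partial\chi]=-3(l+k+2)\,{\bf x}\wedge(\mu\,p\,\partial q-\mu' q\,\partial p)+r^2\Pi({\bf x}),
\end{equation}
where $\Pi$ is a polynomial matrix.

Suppose that the commutator vanishes, and restrict the polynomial identity (\ref{cone}) to the complex cone ${\bf x}\cdot{\bf x}=0$. There $\mu p\,\partial q-\mu' q\,\partial p$ is parallel to ${\bf x}$, so it annihilates every tangent vector of the cone. Applying it to the tangent vector ${\bf x}$ gives $(k-l)pq=0$ on the cone. The cone is irreducible, and it is classical that a nonzero harmonic polynomial is not divisible by $r^2$. Therefore $k=l$. It follows that $q/p$ is a constant $c_0$ on the cone. The harmonic polynomial $q-c_0p$ vanishes there and hence is zero.

\section{Fields Without Flux}

{\bf Theorem 1.} {\it In a stationary, asymptotically flat vacuum field of arbitrary mass and NUT charge, the flux ${\bf P}$ vanishes identically if and only if the field is static or its end is that of the Taub-NUT solution,
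\begin{equation}\label{NUT}
h=dR^2+(R^2-M^2-N^2)\,d\Omega^2,\qquad \xi=\frac{M+iN}{R}.
\end{equation}
In every other case ${\bf P}\ne0$ on an open dense set.}

In a static field ${\cal B}=0$. In (\ref{NUT}), spherical symmetry makes ${\cal E}$ and ${\cal B}$ multiples of one matrix. So ${\bf P}=0$ in both cases. By analyticity, it remains only to show that ${\bf P}\equiv0$ on the end forces one of these two cases.

We may suppose that $\xi\not\equiv0$. Its leading term is then a complex multipole of some order $l$. At leading order, $C=0$ says that the Hessians of the real and imaginary parts of this multipole commute. By section 4 the multipole is $e^{i\alpha}\varphi_l$, with $\varphi_l$ real. We use this $\alpha$ in (\ref{K}). Then $\varphi$ has leading term $\varphi_l$, and $\chi$ decays faster.

{\it The function $\chi$ vanishes.} Otherwise its leading term is a multipole $\chi_k$ with $k>l$. In that case
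\[
K=\nabla\nabla\varphi+i\nabla\nabla\chi-c(\varphi)\,d\varphi\,d\varphi+O(r^{-l-k-4}).
\]
Setting $d=l+k+6$, we obtain
\begin{equation}\label{C}
C=[\partial\partial\varphi_l,\partial\partial\chi_k]-b\,T+O(r^{-d-1}),\qquad T=[\nabla\nabla\varphi,\,d\varphi\,d\varphi].
\end{equation}
The first term is homogeneous of degree $-d$ and has parity $(-1)^d$. It is not zero, by section 4.

The second term cannot cancel it. In (\ref{SB}), a term of degree $-j$ has parity $(-1)^j$ if it belongs to $h$, and parity $(-1)^{j+1}$ if it belongs to $\varphi$. Differentiation preserves these rules. Since $T$ is cubic in $\varphi$, its term of degree $-j$ has parity $(-1)^{j+1}$. Now $b=3\sin\alpha\,[1+O(r^{-1})]$ by (\ref{b}). If $T\sin\alpha$ has terms decaying more slowly than $r^{-d}$, the slowest of them is the leading term of $C$ up to a nonzero factor. If it has none, the two contributions of degree $-d$ in (\ref{C}) have opposite parities. Either way $C\not\equiv0$, a contradiction.

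Thus $\eta=\varphi$ is real, and $C=-bT$ exactly. If $\sin\alpha=0$, then $\xi$ is real and the field is static. Otherwise $T=0$. This means that $\nabla\varphi$ is an eigenvector of $\nabla\nabla\varphi$, that is,
\begin{equation}\label{eik}
d|\nabla\varphi|^2\wedge d\varphi=0 .
\end{equation}

{\it The order $l$ is zero.} Contracting the leading term of (\ref{eik}) with ${\bf x}$ gives
\[
(2l+4)\,|\partial\varphi_l|^2\,d\varphi_l=(l+1)\,\varphi_l\,d|\partial\varphi_l|^2 .
\]
So $d\varphi_l=0$ at every zero of $\varphi_l$. For $l\ge1$ the harmonic function $\varphi_l$ changes sign. Take a ball, away from the origin, in which $\varphi_l>0$ and whose boundary touches the nodal set. Hopf's lemma gives $d\varphi_l\ne0$ at the point of contact. Hence $l=0$.

{\it The end is spherically symmetric.} The distant level surfaces of $\varphi$ are now topological spheres. By (\ref{FE}), $V={\rm artanh}\,\varphi$ satisfies $\Delta_hV=0$ and $R_{ij}=2V_{,i}V_{,j}$. By (\ref{eik}) the level surfaces are parallel, so $h=ds^2+h_s$ and $V=V(s)$. Their mean curvature is $H=-V''/V'$. If $\Sigma$ is their trace-free second fundamental form, the Riccati equation reads
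\[
H'+\tfrac12H^2+|\Sigma|^2=-2V'^2 .
\]
Thus $|\Sigma|$ is constant on each sphere. A sphere carries no line field, so $\Sigma=0$. The Gauss equation then makes each sphere round, and $h=ds^2+\varrho(s)^2d\Omega^2$.

The tangential Ricci equation is $(\varrho\varrho')'=1$, so $\varrho^2=R^2-\kappa$ with $R=s+{\rm const}$. The radial equation gives $V'^2=\kappa/\varrho^4$, whence $\varphi=\pm\sqrt\kappa/R$. This is (\ref{NUT}), and Theorem 1 is proved.

Asymptotic flatness cannot simply be omitted. Consider the duality rotation of the Levi-Civita solution,
\[
h=\rho^{2\kappa^2}(d\rho^2+dz^2)+\rho^2d\phi^2,\qquad \xi=e^{i\alpha}\tanh(\kappa\ln\rho),
\]
with $\kappa^2\ne0,1$ and $\sin\alpha\ne0$. Here $K$ is diagonal, so ${\bf P}=0$. Its $z$ and $\phi$ eigenvalues are real and distinct, while its $\rho$ eigenvalue is not real. Hence ${\cal E}$ and ${\cal B}$ are linearly independent, and the field is neither static nor of Taub-NUT form.

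\section{Circulation of the Flux}

From now on let $M\ne0$ and $N=0$, and let the field be nonstatic. By section 3,
\begin{equation}\label{Y}
{\rm Im}\,\xi=\frac{Y({\bf n})}{r^{k+1}}+O(r^{-k-2}),
\end{equation}
where $Y\not\equiv0$ is a spherical harmonic of degree $k\ge1$. It represents the first nonvanishing current multipole. If ${\bf J}\ne0$, then $k=1$ and $Y={\bf J}\cdot{\bf n}$. Let $\nabla_S$ be the gradient on the unit sphere.

{\bf Theorem 2.} {\it The flow velocity ${\bf v}_g={\bf P}/W$ of the exact field is
\begin{equation}\label{v}
{\bf v}_g=\frac{k+2}{Mr^k}\,\nabla_SY\times{\bf n}+O(r^{-k-1}).
\end{equation}
The redshifted flux $f^2{\bf P}$ is exactly conserved, and its net flux through every closed surface in the end is zero.}

Indeed, (\ref{Q}) and (\ref{Y}) give
\begin{equation}\label{EB}
{\cal E}=\frac{M}{r^3}(\delta-3{\bf n}{\bf n})+O(r^{-4}),\qquad
{\cal B}=-\partial\partial\Big(\frac{Y}{r^{k+1}}\Big)+O(r^{-k-4}).
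\end{equation}
The tangential part of ${\cal B}{\bf n}$ is $(k+2)r^{-k-3}\nabla_SY$ at leading order. By (\ref{WP}), $W=3M^2r^{-6}+O(r^{-7})$ and ${\bf P}=-3Mr^{-3}\,{\bf n}\times{\cal B}{\bf n}+O(r^{-k-7})$, which proves (\ref{v}).

The conservation law is the standard one. The Bel-Robinson tensor is divergence-free and totally symmetric in vacuum, so contracting it three times with $\partial_t$ gives a conserved current $f^{3/2}(Wu+{\bf P})$. In a stationary field this means $D_i(f^2P^i)=0$. The flux through a distant sphere tends to zero, so all the net fluxes vanish.

The leading term of (\ref{v}) is tangent to the spheres $r={\rm const}$ and to the level curves of $Y$. Each component of a regular level curve is a closed orbit of that term. On rescaling ${\bf x}$ by the initial radius, the remainder becomes a perturbation of relative size $1/r$. Thus an exact streamline starting on such a curve follows it for a full revolution, within a distance that stays bounded as $r\to\infty$. We do not assert that exact streamlines close.

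Since ${\bf n}\cdot{\rm curl}\,(r^{-k}\nabla_SY\times{\bf n})=k(k+1)Yr^{-k-1}$, the circulation around the boundary of a region $Y>Y_0$ on the sphere of radius $r$ is
\begin{equation}
C_g=\frac{k(k+1)(k+2)}{Mr^{k-1}}\int_{Y>Y_0}Y\,d\Omega+O(r^{-k}).
\end{equation}
The integral is positive whenever $\min Y<Y_0<\max Y$, because $Y$ has mean zero. For $k=1$ we recover (\ref{M}) with $\lambda=3$ and the value $6\pi(J/M)\sin^2\theta$ of [1].

\section{Moving Observers}

The flux depends on the observer, and at a generic event some observer sees none [2,6]. One may therefore ask whether a better frame would remove the flow altogether. The two standard kinds of extended frame are the observers normal to a time slice and the Born-rigid congruences, which have neither shear nor expansion.

{\bf Theorem 3.} {\it Let the field be as in section 6.}

{\it (a) There is no smooth spacelike hypersurface $t=F({\bf x})$, defined for all sufficiently large $r$, whose normal observers see zero flux. No fall-off condition on $F$ is assumed.}

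{\it (b) There is a radius $r_1$ such that no Born-rigid congruence on an open subset of $r>r_1$ sees zero flux.}

We first locate the observers without flux. By (\ref{EB}), for large $r$ the matrix $Q$ has a simple eigenvalue near $-2M/r^3$. Let $\zeta=\zeta'+i\zeta''$ be its eigenvector, with $\zeta\cdot\zeta=1$ and $\zeta'$ near ${\bf n}$. It is an analytic function of $r^3Q$ and is real when $Q$ is real. First-order perturbation theory gives
\[
\zeta''=-\frac{k+2}{3Mr^k}\,\nabla_SY+O(r^{-k-1}).
\]
The corresponding eigenbivector of the Weyl tensor has electric part $\zeta'$ and magnetic part $\zeta''$, with $\zeta'\cdot\zeta''=0$. It determines a timelike plane ${\cal L}$, spanned by $u+{\bf w}$ and ${\bf e}$, where ${\bf e}=\zeta'/|\zeta'|$ and
\begin{equation}\label{w}
{\bf w}=\frac{\zeta'\times\zeta''}{|\zeta'|^2}=\frac{k+2}{3Mr^k}\,\nabla_SY\times{\bf n}+O(r^{-k-1}).
\end{equation}
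An observer without flux can diagonalize ${\cal E}$ and ${\cal B}$ in one real frame, and so lies in ${\cal L}$ [2,6]. The 4-velocity of any such observer is therefore
\begin{equation}\label{U}
U\propto u+{\bf w}+\sigma{\bf e},\qquad |\sigma|<1 .
\end{equation}
The transverse velocity ${\bf w}$ is fixed by the curvature. For $k=1$ it is (\ref{M}) with $\lambda=1$, as for the Carter observers in the Kerr field.

{\it Proof of (a).} Lower indices with $\gamma$, and define the one-forms $\nu=f^{-1/2}{\bf e}$ and $\beta=f^{-1/2}{\bf w}-A$. If (\ref{U}) is normal to $t=F({\bf x})$, then $dF=\beta+\sigma\nu$. In the Euclidean vector notation of our coordinates, this implies
\begin{equation}\label{int}
\partial\sigma\times\nu+\sigma\,{\rm curl}\,\nu+{\rm curl}\,\beta=0 .
\end{equation}
Here $\nu={\bf n}+O(r^{-1})$ and ${\rm curl}\,\nu=O(r^{-2})$. Also $dA=O(r^{-k-2})$, so the leading term of ${\rm curl}\,\beta$ comes from (\ref{w}). Let $\tau=\nu\cdot{\rm curl}\,\nu$. The components of (\ref{int}) along $\nu$ and across it give
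\begin{align}
\sigma\tau&=-c_k\,Y\,r^{-k-1}+O(r^{-k-2}),\qquad c_k=\frac{k(k+1)(k+2)}{3M},\label{s1}\\
|{\bf X}\cdot\partial\sigma|&\le{\rm const}\,(r^{-2}|\sigma|+r^{-k-1})\quad\mbox{for unit }{\bf X}\perp\nu.\label{s2}
\end{align}

By (\ref{SB}), we may write $\tau=\sum_{q=1}^k\tau_q({\bf n})\,r^{-q-1}+O(r^{-k-2})$. {\it We claim that no $\tau_q$ with $q\le k$ contains a spherical harmonic of degree $k$.} By (\ref{Q}), $\nu$ is a rotation-covariant analytic function of ${\bf n}$, $1/r$, $h$, $r\partial h$ and the real and imaginary parts of $r\xi$, $r^2\partial\xi$, $r^3\partial\partial\xi$. Expand it about the limiting values of these arguments, which are rotation invariant. A contribution to $\tau_q$ then contains an explicit factor $r^{-j_0}$, factors $h_j$, and factors $\xi_j$ or $\bar\xi_j$ with $j\ge1$, where $j_0$ and all the indices $j$ add up to $q$. Its spin is at most $q$, and is less than $q$ unless $j_0=0$ and no $h_j$ occurs. This settles $q<k$.

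For $q=k$ it leaves the terms obtained by taking $\nu$ to be the normalized real part of the eigenvector of the Euclidean Hessian $\partial\partial\xi$. The term of order $r^{-j}$ in $r^3\partial\partial\xi$ has parity $(-1)^j$, and the unperturbed eigenvector ${\bf n}$ is odd. Hence the term of order $r^{-j}$ in this $\nu$ has parity $(-1)^{j+1}$. The resulting part of $\tau_k$ has parity $(-1)^{k+1}$, whereas harmonics of degree $k$ have parity $(-1)^k$. The claim follows.

If $\tau_1,\dots,\tau_k$ all vanish, then (\ref{s1}) contradicts $|\sigma|<1$. Otherwise let $\tau_q$ be the first that does not. Fix a direction ${\bf n}_0$, and let $\sigma_0$ be the value of $\sigma$ at $\rho\,{\bf n}_0$ for large $\rho$. Every direction ${\bf n}$ is joined to ${\bf n}_0$ by a great-circle arc. Lift this arc to a curve that starts at $\rho\,{\bf n}_0$ and is orthogonal to $\nu$. The lift has length $O(\rho)$, and $r=\rho+O(1)$ along it. By (\ref{s2}) and Gronwall's inequality, at its end point
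\[
\sigma=\sigma_0\,[1+O(\rho^{-1})]+O(\rho^{-k}).
\]
Substituting this in (\ref{s1}), we obtain, uniformly in ${\bf n}$,
\[
\sigma_0\,\rho^{k-q}\,[\tau_q({\bf n})+O(\rho^{-1})]=-c_kY({\bf n})+O(\rho^{-1}).
\]
A direction with $\tau_q\ne0$ shows that $\sigma_0\rho^{k-q}$ has a finite limit as $\rho\to\infty$. Then $Y$ is a constant multiple of $\tau_q$, which contradicts the claim. This proves (a).

{\it Proof of (b).} Let $S$ be the symmetrized spacetime covariant derivative of $u+{\bf w}+\sigma{\bf e}$, where $\sigma$ may depend on time. Born rigidity means that $S$ vanishes on vectors orthogonal to $U$. In particular its trace over the plane ${\cal L}^\perp$ vanishes, and derivatives of $\sigma$ do not enter that trace.

The connection coefficients of a stationary orthonormal frame adapted to $u$ and to the Cartesian axes are $O(r^{-2})$. Unit vectors in ${\cal L}^\perp$ have components $O(r^{-k})$ along $u$, so the contribution of $u$ to the trace is $O(r^{-k-2})$. The contribution of ${\bf w}$ is of the same order, because $\nabla_SY\times{\bf n}$ is divergence-free on the sphere. The contribution of $\sigma{\bf e}$ is $\sigma\,[2/r+O(r^{-2})]$. Beyond some radius $r_1$, the trace condition therefore determines $\sigma$ uniquely as a time-independent analytic function, with $\sigma=O(r^{-k-1})$.

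For this unique candidate, the radial-tangential components of $S$ on the space orthogonal to $U$ are
\[
\frac12\Big(\partial_r{\bf w}-\frac{{\bf w}}{r}\Big)+O(r^{-k-2})=-\frac{(k+1)(k+2)}{6Mr^{k+1}}\,\nabla_SY\times{\bf n}+O(r^{-k-2}).
\]
They do not vanish identically, so by analyticity they do not vanish on any open subset of $r>r_1$. This proves (b).

In a static field the slices $t={\rm const}$ and the rigid congruence $u$ are both free of flux. For an isolated stationary source with $M\ne0$ and $N=0$, the following are therefore equivalent: the source drags inertial frames; the observers at rest see a gravitational Poynting flux; and such a flux is seen on every time slice of the end.

\end{document}
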